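\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbf{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Recovering Ideal Points from Roll Calls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Optimal Classification places legislators and roll calls in $\R^d$ so as to misclassify as few votes as possible. I prove that, in every dimension $d\ge2$, it recovers the true ideal points up to a projective transformation, with no parametric model of voting errors. With $n$ legislators, $m$ roll calls and $k=\min\{n,m\}$, the average error is $O((\log k/k)^{1/(1+2\alpha)})$, where $\alpha$ measures the noise near the cutting planes. The rate is optimal up to the logarithm when $n\ge m$. The main tool is a stability theorem: a configuration that reproduces all but a fraction $\ep$ of the true signs is within $O(\ep+\log k/k)$ of a projective image of the truth.
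\end{abstract}
\maketitle

\section{Introduction}

This paper shows that the positions of legislators in a multidimensional policy space can be recovered from their votes without a model of how they make mistakes. Picture an analyst, Carol, who holds the voting record of a legislature. She believes that each legislator has an ideal point in $\R^d$, and that each roll call cuts the space by a hyperplane, with yea preferred on one side and nay on the other. She sees neither the points nor the hyperplanes, so she chooses both to misclassify as few votes as possible. This is Poole's (2000) \emph{Optimal Classification}, the standard nonparametric method for scaling roll calls. Carol wants to know whether her map approaches the true one as the record grows, and how fast. For $d\ge2$ the question has, to my knowledge, been open since the method was introduced.

I answer it in two models. In the first, legislators vote exactly as their preferences dictate. I show that any map that explains most of the votes is close to the true map, with an error linear in the fraction left unexplained. In the second, legislators err and votes may be missing. The chance of a mistake may vary arbitrarily across legislators and roll calls, provided it stays below one half by a margin that vanishes only at the cutting plane. I show that Optimal Classification is consistent, and determine its rate. In both models the map is recovered up to a projective transformation, an ambiguity that no count of errors can remove.

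The approach comes from Chambers, Echenique and Lambert (2021), who recover a preference over \emph{known} alternatives from finitely many comparisons. By compactness their estimates have limits, and every limit agrees weakly with the truth on a dense set. \emph{Local strictness}, the property that each tie is a limit of strict comparisons, turns this weak agreement into equality. With noisy data they minimize the number of violated comparisons, as Carol does.

Their theorems require a closed class of locally strict preferences, and Carol's class is not closed. Projective transformations can squeeze almost all of her points together without changing one prediction. In the limit everyone is indifferent about everything. I repair this by constructing, from the estimate itself, coordinates in which collapse is impossible. I then run their argument twice: at the original scale, to get convergence, and after magnifying the errors, to get the rate.

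Earlier work is discussed next. Section~\ref{s:model} sets up the model, Section~\ref{s:main} states the results, and Section~\ref{s:app} applies them. Section~\ref{s:disc} discusses their limits. The longer proofs are in the appendices.

\subsection{Related literature}
Parametric scaling goes back to Poole and Rosenthal (1985); see also Clinton, Jackman and Rivers (2004). Londregan (1999) points out the inconsistency that arises when the number of legislators is held fixed, and I let both sides of the data grow. Poole (2000) supports Optimal Classification by simulation. Tahk (2018) gives a different nonparametric estimator, which is consistent for the ordering of legislators in one dimension. Peress (2012) proves identification in multidimensional models whose response curves are unknown but shared by all individuals. Here the curves may differ for every entry of the data, and the results concern estimation.

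In statistics, Davenport et al.\ (2014) and Chen, Li and Zhang (2019) recover low-rank structure from binary data when the link function is known. Without a link function, Srebro, Alon and Jaakkola (2004) bound the error in predicting signs by counting sign patterns. I use their counting argument, but it says nothing about positions. If the cutting planes were known, Carol's method would be the maximum score estimator of Manski (1975), whose cube-root rate is due to Kim and Pollard (1990). My noise condition is of the type introduced by Mammen and Tsybakov (1999).

In geometry, a sign pattern can have very different realizations (Mn\"ev, 1988), so some richness of the data is needed. Goaoc et al.\ (2018) show that the orientations of random triples determine, up to a projective map, a planar measure whose compact support has interior. Theirs is an exact uniqueness theorem without a rate. Kleindessner and von Luxburg (2014), Arias-Castro (2017) and Ellenberg and Jain (2019) study recovery from noiseless comparisons of distances. Roll calls supply no such comparisons. Two of my tools are classical: the M\"obius net, generated from a simplex by joins and intersections, and the derivation of a rigidity estimate from its linearization by compactness.

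\section{Model}\label{s:model}

Fix $d\ge2$. Legislator $i=1,\dots,n$ has an \emph{ideal point} $x_i\in\R^d$. Roll call $j=1,\dots,m$ has a \emph{cut} $a_j$, which is an affine function
\[
a(x)=\theta\cdot x-s,\qquad (\theta,s)\in S^{d-1}\times\R .
\]
Legislator $i$ prefers yea when $S_{ij}=\sign a_j(x_i)$ is positive. Ideal points and cuts are drawn independently, with laws $\mu$ and $\nu$ that Carol does not know. Put
\[
k=\min\{n,m\},\qquad \tau=\frac{\log k}{k}.
\]
Limits are taken along any sequence of sizes $(n,m)$ in which $k$ strictly increases. The ratio $n/m$ is unrestricted.

A \emph{configuration} is a list of points $y_1,\dots,y_n\in\R^d$ and affine functions $b_1,\dots,b_m$ with $b_j(y_i)\ne0$ for all $i,j$. Its \emph{disagreement} is
\[
\ep=\frac1{nm}\#\{(i,j):\sign b_j(y_i)\ne S_{ij}\}.
\]

\subsection{Exact voting models}
In an exact model Carol observes the signs $S_{ij}$. A configuration \emph{rationalizes} the record if $\ep=0$.

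\subsection{Statistical voting models}
In a statistical model she observes random votes $Y_{ij}\in\{-1,0,1\}$, where $0$ marks a missing vote. A configuration makes an \emph{error} at $(i,j)$ if $Y_{ij}b_j(y_i)<0$. An \emph{Optimal Classification estimate} is any configuration with the fewest errors.

\section{Main results}\label{s:main}

Accuracy is measured in homogeneous coordinates. Write $\bar x=(x,1)\in\R^{d+1}$, and let $\bar b$ be the coefficient vector of an affine function $b$, so that $b(x)=\ip{\bar b}{\bar x}$. Let $B$ be the closed unit ball, let $\HH=\{a:|s|\le1\}$ be the set of cuts that meet $B$, and let $J=\{j:a_j\in\HH\}$.

Given a configuration and an invertible matrix $M$ of order $d+1$, let $u_i$ be the positive multiple of $M\bar y_i$ with $|u_i|=|\bar x_i|$. Let $v_j$ be the positive multiple of $M^{-\top}\bar b_j$ with $|v_j|=|\bar a_j|$. Then $\ip{u_i}{v_j}$ has the sign of $b_j(y_i)$. The \emph{loss} is
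\[
L^*=\inf_M L(M),\qquad
L(M)=\frac1n\sum_{i}|u_i-\bar x_i|+\frac1m\sum_{j\in J}|v_j-\bar a_j| .
\]
If $u_i$ has a positive last coordinate, it represents the image $T(y_i)$ under the projective map with matrix $M$. For bounded $x_i$, the term $|u_i-\bar x_i|$ is then comparable to $\min\{1,|T(y_i)-x_i|\}$. Otherwise the term is at least $1$. So $L^*$ is the average error in all the ideal points and the central cuts, after one common change of coordinates.

\subsection{Convergence in exact voting models}
There must be one region, however small, that is well populated and is cut in every way. After rescaling I take it to be the unit ball.

\begin{assumption}\label{a1}
$\mu$ has bounded support and a bounded density, and the density is bounded away from zero on $2B$.
\end{assumption}

\begin{assumption}\label{a2}
$\nu$ has a bounded density with respect to $d\theta\,ds$, and the density is bounded away from zero on $\HH$.
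\end{assumption}

Local strictness enters through the next lemma, which is the linear counterpart of Lemma~1 in Chambers, Echenique and Lambert (2021).

\begin{lemma}\label{l:strict}
Let $w,w'\in\R^{d+1}$ with $w\ne0$, and let $O\subset\R^{d+1}$ be an open set that meets $w^\perp$. If $\ip wq\ip{w'}q\ge0$ for a dense set of $q\in O$, then $w'$ is a nonnegative multiple of $w$.
\end{lemma}

\begin{proof}
By continuity the inequality holds on all of $O$. Each point of $O\cap w^\perp$ is a limit of points where $\ip w\cdot$ is positive and of points where it is negative. So $\ip{w'}\cdot$ vanishes on $O\cap w^\perp$, and hence on $w^\perp$. Thus $w'=cw$, and the inequality gives $c\ge0$.
\end{proof}

Once collapse has been ruled out, this lemma identifies every limit of the estimates.

\begin{lemma}\label{l:qual}
Under Assumptions~\ref{a1} and~\ref{a2}, the following holds with probability one. Along any subsequence of sizes, every sequence of configurations with $\ep\to0$ has $L^*\to0$.
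\end{lemma}

Appendix~\ref{p:qual} proves Lemma~\ref{l:qual}. The first theorem makes it quantitative.

\begin{theorem}\label{t:stab}
Under Assumptions~\ref{a1} and~\ref{a2}, with probability one there is a finite $C$ such that, for all large $k$, every configuration satisfies
\[
L^*\le C(\ep+\tau).
\]
\end{theorem}

Appendix~\ref{p:stab} contains the proof. The bound holds for all configurations at once, so the disagreements may be placed adversarially, and the estimated points need not be bounded or separated.

\begin{corollary}
Under Assumptions~\ref{a1} and~\ref{a2}, configurations that rationalize the record have $L^*=O(\log k/k)$ almost surely.
\end{corollary}

\subsection{Convergence in statistical voting models}
Let $\gamma:[0,\infty)\to[0,1]$ be a fixed nondecreasing function with $\gamma(u)>0$ for $u>0$. Let $p\in(0,1]$, which may depend on $k$, describe how often votes are observed.

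\begin{assumption}\label{a3}
Conditional on the ideal points, the cuts, and possibly other characteristics of legislators and roll calls, the votes are independent and satisfy
\[
\Pr(Y_{ij}\ne0)\le p,\qquad \E[Y_{ij}]\,S_{ij}\ge p\,\gamma(|a_j(x_i)|).
\]
\end{assumption}

The assumption only bounds the reliability of each vote from below. It imposes no symmetry, and no relation between the error probabilities of different votes.

\begin{theorem}\label{t:cons}
Suppose Assumptions~\ref{a1}--\ref{a3} hold and $\tau/p\to0$. Then Optimal Classification is consistent: $L^*\to0$ almost surely. The same is true of any configurations that make at most $o(pnm)$ more errors than the true one.
\end{theorem}

The rate depends on how quickly votes become informative as one moves away from the cut.

\begin{theorem}\label{t:rate}
Suppose in addition that $\gamma(u)=c\min\{u,1\}^\alpha$ for some $c>0$ and $\alpha\ge0$. Then, almost surely, Optimal Classification estimates satisfy
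\[
L^*=O\Big(\Big(\frac{\log k}{pk}\Big)^{1/(1+2\alpha)}\Big).
\]
\end{theorem}

Both theorems are proved in Appendix~\ref{p:stat}. Carol needs to know neither $\alpha$ nor $p$. When $n\ge m$, no method can improve on her rate by more than the logarithm, even if it is told the true cuts.

\begin{theorem}\label{t:low}
Let $\mu$ be uniform on $[-2,2]^d$, let $\nu$ meet Assumption~\ref{a2}, let $\alpha\ge0$, and suppose $pm\to\infty$. There are $c>0$ and laws for the votes that meet Assumption~\ref{a3} with $\gamma(u)=\frac12\min\{u,1\}^\alpha$, such that for all large $k$ every estimator satisfies
\[
\Pr\big(L^*\ge c\,(pm)^{-1/(1+2\alpha)}\big)\ge\tfrac14 .
\]
\end{theorem}

Appendix~\ref{p:low} gives the construction.

\section{Applications}\label{s:app}

\subsection{Random utility in legislatures}
Let roll call $j$ compare outcomes $z_j^+$ and $z_j^-$ in a bounded set, with $|z_j^+-z_j^-|\ge c$. Its cut is the perpendicular bisector. Legislator $i$ values $z$ at $\phi_i(|x_i-z|^2)$, where $\phi_i'\le-c$ on the relevant range. He votes yea when the utility difference exceeds a shock $e_{ij}$. The shocks are conditionally independent, with median zero and density at least $c$ on $[-c,c]$.

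The utility difference has the sign of $a_j(x_i)$ and size at least $2c^2|a_j(x_i)|$. So Assumption~\ref{a3} holds with $p=1$ and $\alpha=1$.

\begin{corollary}
In this model, under Assumptions~\ref{a1} and~\ref{a2}, Optimal Classification has loss $O((\log k/k)^{1/3})$ almost surely.
\end{corollary}

This covers quadratic and Gaussian utilities with probit or logit shocks. It also covers legislatures in which each member has his own utility function and his own distribution of shocks.

\subsection{Binary factor models}
Suppose that $Y_{ij}=\sign(\beta_j+f_j\cdot x_i-e_{ij})$, with $|f_j|\ge c$ and shocks as above, and that each entry is observed independently with probability $p$. This is a multidimensional item response model with unknown response curves. It is also one-bit matrix completion with an unknown link for each entry. The cuts are $a_j(x)=(\beta_j+f_j\cdot x)/|f_j|$, and Assumption~\ref{a3} again holds with $\alpha=1$.

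\begin{corollary}
In this model, under Assumptions~\ref{a1} and~\ref{a2}, the traits $x_i$ are consistently estimated up to a projective map as soon as $pnm/(\max\{n,m\}\log k)\to\infty$.
\end{corollary}

The number of observed entries thus needs to exceed the number of parameters by little more than a logarithmic factor.

\section{Concluding discussion}\label{s:disc}

Counting misclassified votes is enough to recover a multidimensional map of a legislature. Three qualifications deserve comment.

\subsection{On the projective ambiguity}
A projective map whose denominator is positive at all the ideal points can be applied to the points and the cuts without changing any sign. Such maps have $d$ more parameters than affine maps. Optimal Classification therefore recovers collinearity and cross-ratios, but not ratios of distances, even along a line. Claims that rest on such ratios need further assumptions.

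\subsection{On the dimension}
When $d=1$, every increasing transformation of the line preserves the signs, so only an ordering can be recovered. The proofs use $d\ge2$ to construct the net, to obtain the mixing estimate, and to solve the linearized problem. I take $d$ as known.

\subsection{On what is not proved}
The theorems concern configurations that minimize, or nearly minimize, the number of errors. I do not show that Poole's alternating algorithm finds one. The bounds control the average error and not the largest one. A logarithm separates Theorems~\ref{t:rate} and~\ref{t:low}, and when $m$ is much larger than $n$ the ideal points may converge faster than I have shown.

\appendix

\section{Sampling estimates}

Throughout the appendices, $c$ and $C$ are positive constants that do not depend on $k$ and may change from line to line. A number is \emph{dyadic} if it is an integer power of $2$. Fix an integer $R$ that bounds $|\bar x|$ on $\supp\mu$ and $|\bar a|$ on $\HH$. Since the densities are bounded, for every interval $I$, cut $a$ and point $x$,
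\begin{equation}\label{e:slab}
\mu\{x':a(x')\in I\}\le C|I|,\qquad \nu\{a':a'(x)\in I\}\le C|I|.
\end{equation}
Let $\mu_n$ and $\nu_m$ be the empirical measures, and let $\kappa_r(u)=r^{-1}\max\{0,1-|u|/r\}$. For $f\in\R^n$ write $\|f\|^2=\frac1n\sum f_i^2$, and similarly on $\R^m$.

I use the following inequality of Oliveira (2010, Lemma~1). If $Z_1,\dots,Z_N$ are i.i.d.\ vectors with $|Z_1|^2\le A$ and $\|\E\,Z_1\otimes Z_1\|\le\rho$, then, for an absolute constant $c$,
\begin{equation}\label{e:oli}
\Pr\Big(\Big\|\frac1N\sum_l Z_l\otimes Z_l\Big\|>2\rho\Big)\le4N^2e^{-cN\rho/A}.
\end{equation}
The bound is free of the dimension, so it extends to separable Hilbert spaces by finite-dimensional projection.

\begin{lemma}\label{l:samp}
Under Assumptions~\ref{a1} and~\ref{a2}, the following hold with probability one.
\begin{enumerate}
\item[(a)] $\mu_n\to\mu$ and $\nu_m\to\nu$ weakly.
\item[(b)] For large $k$, every set $A$ defined by at most five affine inequalities in $\bar x$ satisfies $\frac12\mu(A)-C\tau\le\mu_n(A)\le2\mu(A)+C\tau$. The same holds for $\nu_m$ and inequalities in $\bar a$.
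\item[(c)] Let $I$ be a bounded interval with rational endpoints and let $r\in(0,1)$ be rational. For large $k$, all dyadic $t\in[C_{I,r}\tau,r]$, and all $f\in\R^n$, $g\in\R^m$,
\[
\Big|\frac1{nm}\sum_{i,j}f_ig_j\Big(\frac{\one\{a_j(x_i)\in tI\}}t-|I|\kappa_r(a_j(x_i))\Big)\Big|\le C_I\sqrt r\,\|f\|\|g\|,
\]
where $C_I$ does not depend on $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Hoeffding's inequality and the Borel--Cantelli lemma, applied to countably many test functions. The sets in (b) form a class of finite Vapnik--Chervonenkis dimension. The relative deviation inequalities for such classes (Boucheron, Bousquet and Lugosi, 2005, Theorem~5.1) give the stated bounds with probability at least $1-k^{-2}$, since $\log N/N\le\tau$ for $N\ge k\ge3$. Borel--Cantelli applies again.

For (c), let $w=t^{-1}\one_{tI}-|I|\kappa_r$, and allow constants to depend on $I$. Since $\int w=0$ and $t\le r$, we have $|\hat w(\omega)|\le C\min\{1,r|\omega|\}$. For $h\in L^2$ supported in $\supp\mu$, put $Wh(\theta,s)=\int w(\theta\cdot x-s)h(x)\,dx$. Plancherel's theorem in $s$, followed by polar coordinates, gives
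\[
\iint|Wh|^2\,ds\,d\theta\le C\int\min\{1,r|\xi|\}^2|\xi|^{1-d}|\hat h(\xi)|^2\,d\xi\le Cr\|h\|_{L^2}^2 .
\]
For the last step, the weight is at most $r$ on $|\xi|\ge1$, because $d\ge2$. On $|\xi|<1$ its integral is at most $Cr^2$, and $|\hat h|\le C\|h\|_{L^2}$. As the densities are bounded, the kernel $w(a(x))$ defines an operator from $L^2(\mu)$ to $L^2(\nu)$ of squared norm at most $Cr$.

Now sample one side at a time. The vectors $Z_i=(a\mapsto w(a(x_i)))$ in $L^2(\nu)$ have squared norm at most $C/t$ by \eqref{e:slab}. By \eqref{e:oli}, $\|\frac1n\sum Z_i\otimes Z_i\|\le Cr$ except with probability $4n^2e^{-cnrt}$.

Condition on ideal points for which this bound and (b) hold. The vectors $Z'_j=(w(a_j(x_i)))_i\in\R^n$ are then i.i.d., with $\|Z'_j\|^2\le C/t$ by (b) and \eqref{e:slab}. The operator $\E\,Z'_j\otimes Z'_j$ has the same norm as $\frac1n\sum Z_i\otimes Z_i$, since the two have the form $AA^*$ and $A^*A$. So \eqref{e:oli} gives $\|\frac1m\sum Z'_j\otimes Z'_j\|\le Cr$ except with probability $4m^2e^{-cmrt}$. By Cauchy--Schwarz, this is the inequality in (c).

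If $C_{I,r}$ is large, both exceptional probabilities are at most $k^{-3}$. There are $O(\log k)$ dyadic values of $t$ and countably many pairs $(I,r)$, so Borel--Cantelli finishes the proof.
\end{proof}

Appendices~\ref{p:qual} and~\ref{p:stab} are deterministic. They fix a realization with the properties in Lemma~\ref{l:samp}.

\section{Proof of Lemma~\ref{l:qual}}\label{p:qual}

Take configurations with $\ep\to0$. Call a legislator \emph{good} if he is involved in at most $\sqrt\ep\,m$ disagreements, and a roll call good if it is involved in at most $\sqrt\ep\,n$. All but a fraction $\sqrt\ep$ of each are good. The dependence on $k$ is suppressed in what follows.

A sequence of points $y$ \emph{tracks} $x$ if $\sign b_j(y)=\sign a_j(x)$ for all but $o(m)$ indices $j$. A sequence of affine functions $b$ tracks a cut $a$ if $\sign b(y_i)=\sign a(x_i)$ for all but $o(n)$ indices $i$. Two facts will be used repeatedly.

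\smallskip\noindent\emph{Selection.} A nonempty open subset of $B$ contains a fraction of the $x_i$ that is bounded away from zero. So for large $k$ it contains the ideal point of a good legislator at whom any given finite list of tracking functions all have the correct signs. The same holds for cuts in an open subset of $\HH$ and a finite list of tracking points.

\smallskip\noindent\emph{Averaging.} Suppose that, for each $\rho>0$ and all large $k$, the point $y$ is a convex combination of at most $2^d$ points $y_i$, with $i$ good and $|x_i-x|<\rho$. Then $y$ tracks $x$. Indeed, a wrong sign at $y$ requires either a disagreement for one of those legislators or a cut within $\rho$ of $x$. Such roll calls make up a fraction at most $2^d\sqrt\ep+C\rho+o(1)$. The same holds for convex combinations of functions $b_j$ with $j$ good and $|\bar a_j-\bar a|<\rho$. In particular, every interior point of $B$ is tracked by some sequence.

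\smallskip
Observe also that $2^d$ vectors, one in each open orthant of $\R^d$, span $\R^d$ and have $0$ in their convex hull. This is because every nonzero linear form is negative on one of them.

\begin{lemma}\label{l:join}
\textup{(a)} Let $y^1,\dots,y^d$ track affinely independent interior points $x^1,\dots,x^d$ of $B$, and let the cut $a$ vanish at these points. Then $a$ is tracked by a sequence $b$ that vanishes at $y^1,\dots,y^d$ for large $k$.

\textup{(b)} Let $b^1,\dots,b^d$ track cuts $a^1,\dots,a^d$ whose only common zero is an interior point $x$ of $B$. Then for large $k$ the $b^l$ have a unique common zero, and it tracks $x$.
\end{lemma}

\begin{proof}
(a) Each sign pattern on $x^1,\dots,x^d$ is produced by an open set of cuts in $\HH$ within $\rho$ of $a$. Select a good roll call for each pattern. The vectors $(b_j(y^l))_l$ lie one in each orthant, so a convex combination of these $b_j$ vanishes at every $y^l$. Let $\rho$ decrease to zero slowly with $k$, and apply averaging.

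(b) Each sign pattern of $a^1,\dots,a^d$ occurs on an open subset of $B$ within $\rho$ of $x$. Select a good legislator for each pattern. The vectors $(b^l(y_i))_l$ lie one in each orthant. So the image of the affine map $y\mapsto(b^l(y))_l$ contains $0$ and spans $\R^d$, and the map is a bijection. Its zero is a convex combination of the selected $y_i$. Apply averaging.
\end{proof}

\noindent\emph{Step 1: a frame.} Fix a simplex $\Delta$ in the interior of $B$, with vertices $z^0,\dots,z^d$ and barycenter $z^*$. Let $y^0,\dots,y^d,y^*$ track these points. Every sign pattern on the $d+2$ points that is not constant on the vertices is produced by an open set of cuts in $\HH$. By selection, for large $k$ each such pattern is produced on $y^0,\dots,y^d,y^*$ by some $b_j$.

Take any nontrivial relation $\sum_l\lambda_l\bar y^l+\lambda_*\bar y^*=0$. One exists because there are $d+2$ vectors. No affine function can have the sign of the coefficient at every point whose coefficient is nonzero. It follows that $\lambda_0,\dots,\lambda_d$ are all nonzero and of one sign, since otherwise the signs of the coefficients could be completed to one of the patterns above. The coefficients sum to zero, so $\lambda_*$ has the opposite sign. Hence $\bar y^0,\dots,\bar y^d$ are independent, and $\bar y^*=\sum_lc_l\bar y^l$ with all $c_l>0$.

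Define the matrix $G$ by $G\bar z^l=c_l\bar y^l$. For $x\in\Delta$, the vector $G\bar x$ has a positive last coordinate, and so represents a point $Tx\in\R^d$. We have $Tz^l=y^l$ and $Tz^*=y^*$.

\smallskip\noindent\emph{Step 2: a dense net.} Call $x\in\Delta$ \emph{anchored} if $Tx$ tracks $x$. Suppose $x\in\Delta$ is the only common point of $d$ hyperplanes, each spanned by $d$ anchored points. Lemma~\ref{l:join}(a) gives $d$ tracking functions that vanish at the images of the spanning points. They vanish at $Tx$, because $G$ is linear. By Lemma~\ref{l:join}(b), $x$ is anchored.

Call a basis $w^0,\dots,w^d$ of $\R^{d+1}$, lying in the cone over $\Delta$, anchored if each $w^l$ and the sum $\sum_lw^l$ represent anchored points. The basis $\bar z^0,\dots,\bar z^d$ is anchored. Let $(t_0,\dots,t_d)$ be coordinates in an anchored basis. The hyperplanes $\{t_l=0\}$ and $\{t_l=t_{l'}\}$ are spanned by anchored points. Intersecting them shows that every nonzero vector of zeros and ones represents an anchored point.

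The hyperplane $\{t_0=t_1+t_2\}$ is spanned by $w^0+w^1$, $w^0+w^2$, and the $w^l$ with $l\ge3$. Intersecting it with $\{t_1=t_l\}$ for $l=2,\dots,d$ shows that $(2,1,\dots,1)$ is anchored. Hence the basis $w^0,\,w^0+w^1,\,w^2,\dots,w^d$ is anchored, and likewise after any permutation of the indices.

In the new basis, the vector $(t_0,t_1,\dots,t_d)$ has coordinates $(t_0-t_1,t_1,\dots,t_d)$. Starting from positive integer coordinates and repeatedly subtracting a smaller from a larger one, we reach an anchored basis in which all coordinates are equal. So every interior point of $\Delta$ with rational barycentric coordinates is anchored.

\smallskip\noindent\emph{Step 3: the limit.} Take $M=G^{-1}$. For $x\in\Delta$, the product $\ip{v_j}{\bar x}$ has the sign of $b_j(Tx)$. The measures $\frac1n\sum_i\delta_{(x_i,u_i)}$ and $\frac1m\sum_{j\in J}\delta_{(a_j,v_j)}$ live on fixed compact sets. Let $P$ and $Q$ be their weak limits along any subsequence on which both converge. Their supports project onto $\supp\mu$ and $\HH$. Weak inequalities define closed sets, so for all $(x,u)\in\supp P$, all $(a,v)\in\supp Q$, and all anchored $z$,
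\[
a(z)\ip v{\bar z}\ge0,\qquad a(x)\ip vu\ge0 .
\]
Also $|u|=|\bar x|$ and $|v|=|\bar a|$. Apply Lemma~\ref{l:strict} three times.

First, on the open cone over the interior of $\Delta$, the first inequality gives $v=\bar a$ whenever $a$ crosses that interior. Second, these cuts generate an open cone that meets $\bar x^\perp$ for every $x$, so the second inequality gives $u=\bar x$ on $\supp P$. Third, on the cone over the interior of $2B$, the second inequality now gives $v=\bar a$ on all of $\supp Q$. Thus $L(M)\to0$ along each such subsequence, and so along the whole sequence. \qed

\section{Proof of Theorem~\ref{t:stab}}\label{p:stab}

Define
\[
\Phi_M(t)=\frac{\#\{i:|u_i-\bar x_i|>t\}}n+\frac{\#\{j\in J:|v_j-\bar a_j|>t\}}m,
\]
so that $L(M)=\int_0^{2R}\Phi_M(t)\,dt$. The next lemma says that large errors cannot sustain one another.

\begin{lemma}\label{l:tail}
There are $\eta,t_0,C>0$ such that, for large $k$, every configuration, every $M$, and every dyadic $t\in[C\tau,t_0]$,
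\[
\Phi_M(t)\le\eta\quad\Longrightarrow\quad L(M)\le C(t+\ep).
\]
\end{lemma}

\begin{proof}
Let $\Lambda=2R$. There is $c_1>0$ such that the following holds for all small $t$. For each $x\in\supp\mu$ and each unit vector $w\perp\bar x$, there is a sign $\sigma$ with
\begin{equation}\label{e:wit}
\nu\{a\in\HH:\ \sigma a(x)\in(\Lambda t,2\Lambda t],\ \sigma\ip w{\bar a}\le-c_1\}\ge ct .
\end{equation}
To see this, note that the vectors $\bar a$ of the cuts through $x$ with $|s|<1/2$ span $\bar x^\perp$. By compactness of the set of pairs $(x,w)$, one of these cuts has $|\ip w{\bar a}|\ge2c_1$. Choose $\sigma$ opposite to the sign of this product. All cuts in a neighborhood of fixed size then lie in $\HH$ and satisfy the last condition in \eqref{e:wit}, and Assumption~\ref{a2} gives the bound.

The same statement holds with points and cuts exchanged, for $a\in\HH$ and $w\perp\bar a$. For this, use the zeros of $a$ with $|x|<3/2$ and Assumption~\ref{a1}. By Lemma~\ref{l:samp}(b), both statements hold for the empirical measures when $t\ge C\tau$.

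Let $\Gamma\ge2$ be dyadic with $2c_1\Gamma/(\pi R)\ge3\Lambda$, and suppose $|u_i-\bar x_i|>\Gamma t$. Write
\[
u_i=\cos\varphi\,\bar x_i+\sin\varphi\,|\bar x_i|\,w,
\]
where $w\perp\bar x_i$ is a unit vector and $\Gamma t/R<\varphi\le\pi$. For $a_j$ in the set \eqref{e:wit},
\[
\sigma\ip{u_i}{\bar a_j}\le\cos\varphi\cdot\sigma a_j(x_i)-c_1\sin\varphi\le-\Lambda t .
\]
When $\varphi\le\pi/2$, the last step follows from the choice of $\Gamma$. When $\varphi\ge\pi/2$, it follows from $\Lambda t\le c_1$ and $|\cos\varphi|+\sin\varphi\ge1$. If also $|v_j-\bar a_j|\le t$, then $\sigma\ip{u_i}{v_j}\le-\Lambda t+Rt<0$, so $(i,j)$ is a disagreement.

Let $U=\{i:|u_i-\bar x_i|>\Gamma t\}$ and $V=\{j\in J:|v_j-\bar a_j|>t\}$, and put $\beta=|U|/n$ and $\beta'=|V|/m$. Let $\ep(t)$ be the fraction of all pairs that disagree and have $|a_j(x_i)|\in(\Lambda t,2\Lambda t]$. We have shown that each $i\in U$ has at least $ctm$ partners $j$ in this range of distances, each of which either disagrees with $i$ or lies in $V$. Count the latter pairs by Lemma~\ref{l:samp}(c), with $I=[-2\Lambda,2\Lambda]$. This gives
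\[
c\beta\le\frac{\ep(t)}t+\frac{C\beta\beta'}r+C\sqrt{r\beta\beta'},
\]
with $c$ and $C$ independent of $r$. If $\beta'\le\eta$, where $\eta$ is a small multiple of $r$, it follows that $\beta\le C\ep(t)/t+Cr\beta'$. The same argument applies with points and cuts exchanged.

Fix $r$ so small that $Cr\le1/(2\Gamma)$, and then fix $\eta$ and a small $t_0\le r$. For dyadic $t\in[C\tau,t_0]$ with $\Phi_M(t)\le\eta$, we obtain
\[
\Gamma t\,\Phi_M(\Gamma t)\le\tfrac12t\,\Phi_M(t)+C\ep(t).
\]
Since $\Phi_M$ is nonincreasing, this applies at every scale $\Gamma^lt\le t_0$ with $l\ge0$. The corresponding ranges of $|a_j(x_i)|$ are disjoint, so $\sum_l\ep(\Gamma^lt)\le\ep$. Summing gives
\[
\sum_l\Gamma^lt\,\Phi_M(\Gamma^lt)\le C(t+\ep),
\]
where the sum runs up to and including the first scale above $t_0$. By monotonicity, $\int_0^{2R}\Phi_M$ is at most $2t$ plus a constant times this sum.
\end{proof}

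Suppose now that the theorem fails. Then, along a subsequence, there are configurations with $L^*/(\ep+\tau)\to\infty$. The loss is bounded, so $\ep\to0$, and Lemma~\ref{l:qual} gives $L^*\to0$. Choose $M$ with $L(M)\le2L^*$ and a dyadic $t\in[L^*,2L^*)$. Magnify the errors by setting
\[
\xi_i=(u_i-\bar x_i)/t,\qquad \zeta_j=(v_j-\bar a_j)/t .
\]
The measures $\frac1n\sum_i\delta_{(x_i,\xi_i)}$ and $\frac1m\sum_{j\in J}\delta_{(a_j,\zeta_j)}$ have bounded first moments. Along a further subsequence they converge weakly to
\[
P=\mu(dx)\,P_x(d\xi),\qquad Q=\nu|_\HH(da)\,Q_a(d\zeta),
\]
which have finite first moments. From $|u_i|=|\bar x_i|$ we get $2\ip{\xi_i}{\bar x_i}=-t|\xi_i|^2$. So $\xi\perp\bar x$ under $P$, and likewise $\zeta\perp\bar a$ under $Q$.

\smallskip\noindent\emph{Step 1: ties are preserved to first order.} Put $D=\ip{\bar a}\xi+\ip\zeta{\bar x}$, so that
\[
\ip{u_i}{v_j}=a_j(x_i)+tD_{ij}+t^2\ip{\xi_i}{\zeta_j}.
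\]
Let $F(x,\xi)$ and $H(a,\zeta)$ be continuous and compactly supported, with values in $[0,1]$. Suppose that $D>2\beta$ on the product of their supports, for some rational $\beta>0$. For large $k$, every pair in these supports with $a_j(x_i)\in(-\beta t,0)$ is a disagreement. Since $\ep/t\to0$, Lemma~\ref{l:samp}(c) with $I=(-\beta,0)$ gives
\[
\iint F\,H\,\kappa_r(a(x))\,dP\,dQ\le C\sqrt r
\]
for every rational $r\in(0,1)$, with $C$ independent of $r$. If instead $D<-2\beta$ on the supports, the same bound follows with $I=(0,\beta)$.

Let $f(x)$ be $\int F\,dP_x$ times the density of $\mu$. Let $g(\theta,s)$ be $\int H\,dQ_a$ times the density of $\nu|_\HH$. The left side equals $\iint g\,(\kappa_r*f_\theta)\,ds\,d\theta$, where $f_\theta(s)$ is the integral of $f$ over $\{\theta\cdot x=s\}$. The function $g$ is bounded, and $\kappa_r*f_\theta\to f_\theta$ in $L^1$ as $r\to0$. By dominated convergence,
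\[
\iint f(x)\,g(\theta,\theta\cdot x)\,dx\,d\theta=0 .
\]
Countably many sets $\{F>0\}\times\{H>0\}$ of this kind cover $\{D\ne0\}$. Therefore, for $\mu$-almost every $x$ and almost every cut $a\in\HH$ through $x$, we have $D=0$ almost surely under $P_x\otimes Q_a$.

If two independent variables sum to zero, both are constant. A set of cuts through $x$ of positive measure spans $\bar x^\perp$, so $P_x$ is a point mass at some $\xi(x)$. In the same way, using the zeros of $a$ in $2B$, the law $Q_a$ is a point mass at some $\zeta(a)$. For almost all such incident pairs,
\begin{equation}\label{e:lin}
\ip{\bar a}{\xi(x)}+\ip{\zeta(a)}{\bar x}=0 .
\end{equation}

\smallskip\noindent\emph{Step 2: the linearized problem.} Write $\xi=(\xi',\xi_0)\in\R^d\times\R$ and $X(x)=\xi'(x)-\xi_0(x)\,x$. This field is integrable on $B$, and $\ip{\bar a}{\xi(x)}=\theta\cdot X(x)$ when $a(x)=0$. By \eqref{e:lin}, for almost every $\theta$, the function $\theta\cdot X$ is affine on almost every section of $B$ orthogonal to $\theta$. Hence
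\[
\theta\cdot\partial_e^2X=0\qquad\text{whenever }e\perp\theta,
\]
in the sense of distributions on the interior of $B$. By continuity this holds for every $\theta$.

After pairing with a test function, $e\mapsto\partial_e^2X$ is thus a vector-valued quadratic form that is always parallel to $e$. Such a form is $e$ times a linear form. So there are distributions $c_1,\dots,c_d$ with
\[
\partial_j\partial_lX^i=c_j\delta_{il}+c_l\delta_{ij}.
\]
For $i\ne j$ this gives $\partial_jc_j=\partial_i\partial_j^2X^i=0$ and $\partial_ic_j=\partial_j\partial_i^2X^i=2\partial_jc_i$. Exchanging $i$ and $j$ shows that $\partial_ic_j=0$. So $c=(c_1,\dots,c_d)$ is constant, and $X(x)=x_0+Nx+(c\cdot x)x$ on $B$ for some vector $x_0$ and matrix $N$.

Let $E$ be the matrix with $E\bar x=(x_0+Nx,\,-c\cdot x)$. Then $\xi(x)-E\bar x$ is a multiple of $\bar x$ for almost every $x\in B$. Inserting this in \eqref{e:lin} shows that $\zeta(a)+E^\top\bar a$ is a multiple of $\bar a$ for almost every $a\in\HH$. Using \eqref{e:lin} once more, $\xi(x)-E\bar x$ is a multiple of $\bar x$ for $\mu$-almost every $x$.

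\smallskip\noindent\emph{Step 3: a better matrix.} Put $M'=(\mathrm{Id}-tE)M$. The vectors associated with $M'$ are positive multiples of
\[
\bar x_i+t(\xi_i-E\bar x_i)+O(t^2|\xi_i|)
\quad\text{and}\quad
\bar a_j+t(\zeta_j+E^\top\bar a_j)+O\big(t^2(1+|\zeta_j|)\big).
\]
By Step 2 and weak convergence, for all but a vanishing fraction of indices the terms of order $t$ are parallel to $\bar x_i$ and $\bar a_j$, up to $o(t)$. Normalization removes the parallel parts. So $\Phi_{M'}(\beta t)\to0$ for each fixed dyadic $\beta>0$. As $t/\tau\to\infty$, Lemma~\ref{l:tail} applies at scale $\beta t$ and gives
\[
L^*\le L(M')\le C(\beta t+\ep)\le(2C\beta+o(1))\,L^* .
\]
For small $\beta$ this is a contradiction. \qed

\section{Proofs of Theorems~\ref{t:cons} and~\ref{t:rate}}\label{p:stat}

Warren (1968) shows that $N$ real polynomials of degree at most $q$ in $\ell\le N$ variables have at most $(4eqN/\ell)^\ell$ sign patterns without zeros. Apply this to the polynomials $b_j(y_i)$, with $N=nm$, $q=2$ and $\ell=dn+(d+1)m$. Since $N/\ell\le k$ and $\ell\le(2d+1)nm/k$, configurations produce at most $e^{Cnm\tau}$ sign matrices.

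Condition as in Assumption~\ref{a3}. A configuration with disagreement set $\mathcal D$ makes $\sum_{\mathcal D}Y_{ij}S_{ij}$ more errors than the true one. The terms are independent, lie in $[-1,1]$, and have variance at most $p$. By Bernstein's inequality, except with probability $e^{-z}$,
\[
\sum_{\mathcal D}Y_{ij}S_{ij}\ge p\sum_{\mathcal D}\gamma(|a_j(x_i)|)-\sqrt{2p|\mathcal D|z}-2z .
\]
Take $z=(C+1)nm\tau$. By a union bound and Borel--Cantelli, almost surely this holds for all configurations and all large $k$. So a configuration with at most $\delta pnm$ excess errors satisfies
\[
\frac1{nm}\sum_{\mathcal D}\gamma(|a_j(x_i)|)\le C\sqrt{\ep\tau/p}+C\tau/p+\delta .
\]

By Lemma~\ref{l:samp}(b) and \eqref{e:slab}, at most a fraction $C(u+\tau)$ of all pairs have $|a_j(x_i)|\le u$. If $\ep$ exceeds a large multiple of $\tau/p$, then at least half of the pairs in $\mathcal D$ therefore have $|a_j(x_i)|>c\ep$. Hence
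\[
\text{either}\quad\ep\le C\tau/p,\qquad\text{or}\quad\ep\,\gamma(c\ep)\le C\sqrt{\ep\tau/p}+2\delta .
\]
If $\tau/p\to0$ and $\delta\to0$, this forces $\ep\to0$, and Lemma~\ref{l:qual} gives Theorem~\ref{t:cons}. An Optimal Classification estimate allows $\delta=0$. For $\gamma(u)=c\min\{u,1\}^\alpha$ we then get $\ep=O((\tau/p)^{1/(1+2\alpha)})$, and Theorem~\ref{t:stab} gives Theorem~\ref{t:rate}. \qed

\section{Proof of Theorem~\ref{t:low}}\label{p:low}

Divide $[-2,2]^d$ into cubes of side $h=4/\lceil A(pm)^{1/(1+2\alpha)}\rceil$, where $A$ is a large constant. Their diameter $\rho=\sqrt d\,h$ is at most $1$ for large $k$. Let each vote be cast independently with probability $p$. A vote that is cast has mean $\frac12\rho^\alpha S_{ij}$ if $a_j$ meets the closed cube containing $x_i$, and mean $\frac12S_{ij}$ otherwise. Then Assumption~\ref{a3} holds with the stated $\gamma$.

Write $x_i=z_i+\sigma_i(h/4)e_1$, where $e_1$ is the first basis vector and $\sigma_i=\pm1$ records which half of its cube, in that direction, contains $x_i$. The $\sigma_i$ are independent fair signs, independent of the $z_i$. Reveal the cuts and the $z_i$ to the estimator.

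The value of $\sigma_i$ affects only the votes of legislator $i$ on cuts that meet his cube. The expected number of these cuts is at most $Cmh$, and each contributes at most $p\rho^{2\alpha}$ to the Kullback--Leibler divergence between the two values. The expected divergence is thus at most $Cpmh^{1+2\alpha}$, which is below $1/2$ when $A$ is large. By the inequalities of Pinsker and Jensen, the expected total variation distance is at most $1/2$.

Let $\pi_i\le1/2$ be the posterior probability of the less likely value of $\sigma_i$. The last bound gives $\E\pi_i\ge1/4$. So the event $\frac1n\sum\pi_i\ge1/8$ has probability at least $1/3$. Condition on data in this event. The estimate is now fixed, and the $\sigma_i$ remain independent.

Each matrix $M$ defines guesses
\[
g_i=\sign\ip{(e_1,-z_i\cdot e_1)}{M\bar y_i}\in\{-1,0,1\}.
\]
These are the signs of $n$ linear forms in $M$, so there are at most $Cn^{(d+1)^2}$ vectors of guesses. By Hoeffding's inequality, each is wrong at $n/16$ or more indices, except with probability $e^{-n/128}$. The vector $(e_1,-z_i\cdot e_1)$ has norm at most $\sqrt5$, and its product with $\bar x_i$ is $\sigma_ih/4$. A wrong guess therefore implies $|u_i-\bar x_i|\ge h/(4\sqrt5)$. Hence $L^*\ge h/(64\sqrt5)$ with probability at least $1/3-o(1)$. \qed

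\begin{thebibliography}{99}\footnotesize
\bibitem{AC} Arias-Castro, E. (2017): ``Some Theory for Ordinal Embedding,'' \emph{Bernoulli}, 23, 1663--1693.
\bibitem{BBL} Boucheron, S., O. Bousquet and G. Lugosi (2005): ``Theory of Classification: A Survey of Some Recent Advances,'' \emph{ESAIM: Probability and Statistics}, 9, 323--375.
\bibitem{CEL} Chambers, C.~P., F. Echenique and N.~S. Lambert (2021): ``Recovering Preferences from Finite Data,'' \emph{Econometrica}, 89, 1633--1664.
\bibitem{CLZ} Chen, Y., X. Li and S. Zhang (2019): ``Joint Maximum Likelihood Estimation for High-Dimensional Exploratory Item Factor Analysis,'' \emph{Psychometrika}, 84, 124--146.
\bibitem{CJR} Clinton, J., S. Jackman and D. Rivers (2004): ``The Statistical Analysis of Roll Call Data,'' \emph{American Political Science Review}, 98, 355--370.
\bibitem{DPBW} Davenport, M., Y. Plan, E. van den Berg and M. Wootters (2014): ``1-Bit Matrix Completion,'' \emph{Information and Inference}, 3, 189--223.
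\bibitem{EJ} Ellenberg, J.~S. and L. Jain (2019): ``Convergence Rates for Ordinal Embedding,'' arXiv:1904.12994.
\bibitem{G} Goaoc, X., A. Hubard, R. de Joannis de Verclos, J.-S. Sereni and J. Volec (2018): ``Limits of Order Types,'' arXiv preprint.
\bibitem{KP} Kim, J. and D. Pollard (1990): ``Cube Root Asymptotics,'' \emph{Annals of Statistics}, 18, 191--219.
\bibitem{KL} Kleindessner, M. and U. von Luxburg (2014): ``Uniqueness of Ordinal Embedding,'' \emph{Proceedings of the 27th Conference on Learning Theory}.
\bibitem{Lo} Londregan, J. (1999): ``Estimating Legislators' Preferred Points,'' \emph{Political Analysis}, 8, 35--56.
\bibitem{MT} Mammen, E. and A.~B. Tsybakov (1999): ``Smooth Discrimination Analysis,'' \emph{Annals of Statistics}, 27, 1808--1829.
\bibitem{Ma} Manski, C.~F. (1975): ``Maximum Score Estimation of the Stochastic Utility Model of Choice,'' \emph{Journal of Econometrics}, 3, 205--228.
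\bibitem{Mn} Mn\"ev, N.~E. (1988): ``The Universality Theorems on the Classification Problem of Configuration Varieties and Convex Polytopes Varieties,'' in \emph{Topology and Geometry: Rohlin Seminar}, Springer, 527--543.
\bibitem{O} Oliveira, R.~I. (2010): ``Sums of Random Hermitian Matrices and an Inequality by Rudelson,'' \emph{Electronic Communications in Probability}, 15, 203--212.
\bibitem{Pe} Peress, M. (2012): ``Identification of a Semiparametric Item Response Model,'' \emph{Psychometrika}, 77, 223--243.
\bibitem{Po} Poole, K.~T. (2000): ``Nonparametric Unfolding of Binary Choice Data,'' \emph{Political Analysis}, 8, 211--237.
\bibitem{PR} Poole, K.~T. and H. Rosenthal (1985): ``A Spatial Model for Legislative Roll Call Analysis,'' \emph{American Journal of Political Science}, 29, 357--384.
\bibitem{SAJ} Srebro, N., N. Alon and T. Jaakkola (2004): ``Generalization Error Bounds for Collaborative Prediction with Low-Rank Matrices,'' \emph{Advances in Neural Information Processing Systems}, 17.
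\bibitem{T} Tahk, A. (2018): ``Nonparametric Ideal-Point Estimation and Inference,'' \emph{Political Analysis}, 26, 131--146.
\bibitem{W} Warren, H.~E. (1968): ``Lower Bounds for Approximation by Nonlinear Manifolds,'' \emph{Transactions of the American Mathematical Society}, 133, 167--178.
\end{thebibliography}
\end{document}
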